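\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tabularx}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\LARGE\bf A Simple Adaptive Algorithm\\ for Betweenness Centrality in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The betweenness centrality of a vertex adds up, over all pairs of other vertices, the share of their shortest paths that it lies on.
Bentert, Dittmann, Kellerhals, Nichterlein, and Niedermeier [JGAA~'20] showed how to compute it for all vertices of an $n$-vertex graph with feedback edge number~$k\ge1$ in $O(kn)$ time and space.
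We give a short, self-contained proof of their theorem.
We partition the graph into $O(k)$ trees, each of which can be left through at most two vertices, and handle all shortest paths leaving a tree with two weighted rounds of Brandes' algorithm.
No data reduction, decomposition into biconnected components, or special treatment of cycles is needed.
The algorithm also runs in linear space, which answers a question of Bentert et al.
\end{abstract}

\section{Introduction}

A common way to rank the vertices of a network is to ask how much traffic each of them would carry if all pairs of vertices communicated along shortest paths.
Freeman's \emph{betweenness centrality}~\cite{Fre77} makes this precise.
The standard method for computing it is Brandes' algorithm~\cite{Bra01}, which takes $O(nm)$ time and linear space on a connected graph with $n$~vertices and $m$~edges.
The problem reads as follows.

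\begin{center}
\begin{minipage}{0.95\textwidth}
\textsc{Betweenness Centrality}\\[2mm]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A simple, undirected, unweighted graph $G=(V,E)$.\\
\textbf{Task:} & For every $v\in V$, output $C_B(v):=\sum_{s,t\in V}\sigma_{st}(v)/\sigma_{st}$.
\end{tabularx}
\end{minipage}
\end{center}

Here $\sigma_{st}$ counts the shortest $s$-$t$-paths, and $\sigma_{st}(v)$ counts those having~$v$ as an inner vertex.
The sum is over ordered pairs, and pairs in different connected components contribute zero.

Much work has gone into saving some of the $n$~searches that Brandes' algorithm performs.
One can remove degree-one vertices~\cite{BGPL12,Tso24}, split the graph at cut vertices~\cite{PEZDB15,SKSC17}, work with the boundary vertices of a partition~\cite{EIBT15}, or derive the search from a degree-two vertex from the searches from its neighbors~\cite{VCB16}.
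Bentert et al.~\cite{BDKNN20} obtained a worst-case guarantee in terms of the \emph{feedback edge number}~$k$, the size of a smallest edge set meeting every cycle: for $k\ge1$, the problem is solvable in $O(kn)$ time and space.
Their proof, the only one we know of, is a long case analysis with several dynamic programs.
They asked whether its non-linear space usage can be avoided.

Our contribution is a much shorter proof, which achieves the same running time in $O(n+m)$ space (Theorem~\ref{thm:main}).
It rests on two observations.
First, a shortest path cut at a vertex~$a$ falls into two shortest paths that \emph{both start in~$a$}, so one round of Brandes' algorithm from~$a$ can account for both halves.
Second, if we partition the graph along a breadth-first search (BFS) tree, then no shortest path leaves a part and comes back.

\paragraph{Notation.}
Connected components can be treated separately, so we let $G$ be connected; then $m=n-1+k$.
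We write $d(s,t)$ for the distance in~$G$ and $G[Y]$ for the subgraph induced by~$Y$.
A single vertex is a path, so $\sigma_{ss}=1$.
The vector $\varphi_{st}\in\mathbb{Q}^E$ gives for each edge the fraction of shortest $s$-$t$-paths that use it.
Thus $\varphi_{st}=\varphi_{ts}$ and $\varphi_{ss}=0$.
As in the bounds of~\cite{BDKNN20,Bra01}, a number takes unit space and an arithmetic operation takes unit time.

\paragraph{Paper outline.}
Section~\ref{sec:overview} compares our approach with earlier ones and provides the two tools we need.
Section~\ref{sec:pieces} processes one part of the partition in linear time and derives the theorem.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Overview of the Algorithm}
\label{sec:overview}

\paragraph{Earlier approaches.}
Bentert et al.~\cite{BDKNN20} first reduce to a vertex-weighted problem on biconnected graphs and solve cycles by a dynamic program.
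In the other biconnected graphs, the degree-two vertices form $O(k)$ paths.
The analysis then distinguishes whether $s$ and~$t$ lie on the same path or on different paths, and whether $v$ lies on one of these paths.
Vertices~$v$ off the paths are served by a table of size $O(kn)$, and those on the paths by three further dynamic programs.

We keep two of their ideas.
One is to run Brandes' algorithm from the ends of such a path with suitable weights on the targets.
The other is that, for a fixed target, a threshold determines which sources use which end, so that prefix sums apply.
We express this threshold by differences of distances to separator vertices, as in the work of Cabello and Knauer~\cite{CK09}.
Our partition uses the standard closure under lowest common ancestors (see, e.g.,~\cite{FLMS12}).
Taking the feedback edges from a BFS tree is a device that Lu et al.~\cite{LYZ22} and Chakraborty et al.~\cite{CFH25} used for distance-based covering problems.
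Everything we need is proved below.

\paragraph{Outline of our approach.}
We compute the \emph{edge betweenness} $B:=\sum_{s,t\in V}\varphi_{st}$.
Edges are more convenient than vertices because the two halves of a path share no edge.

\begin{observation}
\label{obs:edges}
Every $v\in V$ satisfies $C_B(v)=\frac12\sum_{e\ni v}B(e)-(n-1)$.
\end{observation}
\begin{proof}
A path of positive length has two edges at each inner vertex and one at each endpoint.
There are $2(n-1)$ ordered pairs of distinct vertices containing~$v$.
Hence $\sum_{e\ni v}B(e)=2C_B(v)+2(n-1)$.
\end{proof}

To obtain $B$, we partition $V$ into at most $8k+1$ sets, called pieces, and compute $\sum_{s\in X,\,t\in V}\varphi_{st}$ in linear time for each piece~$X$.

\subsection{One Round of Brandes' Algorithm}

The first tool is Brandes' recurrence~\cite{Bra01} in its form for edges~\cite{Bra08}, with target weights as in~\cite{BDKNN20}.

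\begin{lemma}
\label{lem:brandes}
Given $a\in V$ and $f\colon V\to\mathbb{Q}$, one can compute $L:=\sum_{t\in V}f(t)\,\varphi_{at}$ in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Write $u\to v$ if $\{u,v\}\in E$ and $d(a,v)=d(a,u)+1$.
On all other edges, $L$ is zero.
A BFS from~$a$ yields all distances $d(a,v)$ and all numbers~$\sigma_{av}$, since $\sigma_{av}=\sum_{u:\,u\to v}\sigma_{au}$ for $v\ne a$.

Send $f(t)$ units from~$a$ to each~$t$, divided evenly among the shortest paths, so that each edge~$e$ carries $L(e)$ units.
The amount reaching a vertex $v\neq a$ either stays there or continues along an edge $v\to w$.
In a shortest path from~$a$ that contains~$v$, the part up to~$v$ can be exchanged for any other shortest $a$-$v$-path.
So this amount arrives evenly divided among the $\sigma_{av}$ shortest $a$-$v$-paths.
For $u\to v$, exactly $\sigma_{au}$ of them end with the edge $\{u,v\}$, and therefore
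\[
L(\{u,v\})=\frac{\sigma_{au}}{\sigma_{av}}\Big(f(v)+\sum_{w:\,v\to w}L(\{v,w\})\Big).
\]
We evaluate this for the vertices~$v$ in reverse BFS order, spending $O(\deg(v))$ time on~$v$.
\end{proof}

\subsection{Partitioning into Pieces}

The second tool is the partition.
A typical piece is a path with trees hanging from it; its gates are the two vertices just beyond the ends of the path.

\begin{definition}
\label{def:piece}
A nonempty set $X\subseteq V$ is a \emph{piece} with \emph{gates} $a,b\in V$ (possibly $a=b$) if the following holds for $Y:=X\cup\{a,b\}$:
\begin{enumerate}
\item[(P1)] $G[Y]$ is a tree, and only the gates can have neighbors outside of~$Y$.
\item[(P2)] No shortest path starting in~$X$ contains two different gates.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:partition}
In $O(n+m)$ time one can partition $V$ into at most $8k+1$ pieces and find their gates.
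\end{lemma}
\begin{proof}
Let $T$ be a BFS tree of~$G$ with root~$r$.
Call $r$ and the endpoints of the $k$~edges outside of~$T$ \emph{terminals}.
Let $S$ be the subtree of~$T$ formed by the terminals and their ancestors.
Mark the terminals and the vertices with at least two children in~$S$.
The latter are fewer than the childless vertices of~$S$, which are terminals.
So at most $(2k+1)+2k=4k+1$ vertices are marked.

Each unmarked vertex of~$S$ has a parent and exactly one child in~$S$.
It is thus an inner vertex of exactly one \emph{chain}, that is, a downward path $x_0x_1\dots x_q$ in~$S$ with $q\ge2$ whose marked vertices are precisely $x_0$ and~$x_q$.
A chain is determined by its lower end $x_q\ne r$, so there are at most $4k$ chains.

For $x\in V(S)$, let $T_x$ be the vertex set of the component of $T-E(S)$ containing~$x$.
These sets partition~$V$.
As all terminals lie in~$S$, each $G[T_x]$ is a tree in which only $x$ can have neighbors outside of~$T_x$.
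In particular, for each marked~$x$, the set $T_x$ is a piece with gates $a=b=x$.

For each chain $x_0\dots x_q$, we take $X:=T_{x_1}\cup\dots\cup T_{x_{q-1}}$ with gates $a:=x_0$ and $b:=x_q$.
Being a downward path in a BFS tree, the chain is a shortest path, so $d(a,b)=q\ge2$.
Since $X$ contains no terminal, it induces a subtree of~$T$, and the only edges leaving it are $\{x_1,a\}$ and $\{x_{q-1},b\}$.
As $a$ and~$b$ are not adjacent, (P1) follows.
For $s\in T_{x_i}$ with $0<i<q$, all paths from~$s$ to the gates contain~$x_i$, and hence
\[
|d(s,a)-d(s,b)|=|i-(q-i)|<q=d(a,b).
\]
A shortest path from~$s$ containing both gates would make the outer terms equal.
This proves~(P2).

Altogether we have at most $8k+1$ pieces.
One bottom-up traversal of~$T$ finds $S$ and the marks, and another traversal collects the pieces and their gates.
\end{proof}

\section{Dealing with One Piece}
\label{sec:pieces}

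Fix a piece~$X$ with gates $a$ and~$b$, and let $Y:=X\cup\{a,b\}$ and $Z:=V\setminus X$.
We treat the targets in~$Z$ first and the targets in~$X$ second.
Both steps use the following consequence of Definition~\ref{def:piece}.

\begin{observation}
\label{obs:gates}
Let $s\in X$.
\begin{enumerate}
\item[(i)] For $t\in Y$, the $s$-$t$-path in the tree $G[Y]$ is the only shortest $s$-$t$-path in~$G$.
\item[(ii)] For $t\in Z$, every shortest $s$-$t$-path contains exactly one gate.
\end{enumerate}
\end{observation}
\begin{proof}
By (P1), a path that leaves $Y$ and returns contains two different gates, so by (P2) it is not a shortest path from~$s$.
This gives~(i).
A path from~$s$ to~$Z$ ends in a gate or leaves~$Y$ through one.
Together with (P2), this gives~(ii).
\end{proof}

\subsection{Paths that leave the piece}

\begin{proposition}
\label{prop:leave}
The vector $\sum_{s\in X,\,t\in Z}\varphi_{st}$ can be computed in $O(n+m)$ time.
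\end{proposition}
\begin{proof}
We first rewrite each $\varphi_{st}$ in terms of paths starting in the gates, then add up, and finally compute the resulting coefficients.
For $v\in V$, $s\in X$, and $t\in Z$, let
\[
\Delta(v):=d(a,v)-d(b,v),\qquad
\theta(t):=\frac{\sigma_{at}}{\sigma_{at}+\sigma_{bt}},\qquad
p_{st}:=\begin{cases}
1, & \text{if }\Delta(s)+\Delta(t)<0;\\
\theta(t), & \text{if }\Delta(s)+\Delta(t)=0;\\
0, & \text{if }\Delta(s)+\Delta(t)>0.
\end{cases}
\]
We claim that
\begin{equation}
\label{eq:split}
\varphi_{st}=p_{st}\,(\varphi_{as}+\varphi_{at})+(1-p_{st})\,(\varphi_{bs}+\varphi_{bt}).
\end{equation}
For a gate~$h$, let $W_h$ be the set of walks consisting of the shortest $s$-$h$-path, which is unique by Observation~\ref{obs:gates}(i), followed by a shortest $h$-$t$-path.
There are $\sigma_{ht}$ such walks, all of length $d(h,s)+d(h,t)$, and on average they use an edge~$e$ exactly $\varphi_{hs}(e)+\varphi_{ht}(e)$ times.
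By Observation~\ref{obs:gates}(ii), each shortest $s$-$t$-path belongs to $W_h$ for exactly one gate~$h$.
If $a=b$, then $W_a$ is the set of shortest $s$-$t$-paths, and \eqref{eq:split} holds whatever the value of~$p_{st}$.
If $a\ne b$, then $\Delta(s)+\Delta(t)$ is the length of the walks in~$W_a$ minus the length of those in~$W_b$.
So the set of shortest $s$-$t$-paths is $W_a$ if this number is negative, $W_b$ if it is positive, and the disjoint union of the two if it is zero.
This proves~\eqref{eq:split}.

Summing \eqref{eq:split} over all pairs and collecting terms yields
\begin{equation}
\label{eq:two}
\sum_{s\in X,\,t\in Z}\varphi_{st}=\sum_{v\in V}f(v)\,\varphi_{av}+\sum_{v\in V}g(v)\,\varphi_{bv},
\end{equation}
where $f$ lists the row and column sums of the matrix $(p_{st})$ and $g$ those of $(1-p_{st})$:
\begin{align*}
f(s)&:=\sum_{t\in Z}p_{st}, & g(s)&:=|Z|-f(s) && \text{for } s\in X,\\
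f(t)&:=\sum_{s\in X}p_{st}, & g(t)&:=|X|-f(t) && \text{for } t\in Z.
\end{align*}
Once $f$ is known, two applications of Lemma~\ref{lem:brandes} evaluate~\eqref{eq:two}.

To compute~$f$, we obtain $\Delta$ and~$\theta$ by a BFS from each gate.
One scan of~$V$ then fills three arrays indexed by $j\in\{-n,\dots,n\}$.
The entries $N_X[j]$ and $N_Z[j]$ count the vertices with $\Delta$-value~$j$ in $X$ and in~$Z$, respectively, and $R[j]$ is the sum of $\theta(t)$ over all $t\in Z$ with $\Delta(t)=j$.
By the definition of~$p_{st}$,
\begin{equation}
\label{eq:f}
f(s)=R[-\Delta(s)]+\sum_{j<-\Delta(s)}N_Z[j]
\qquad\text{and}\qquad
f(t)=\theta(t)\,N_X[-\Delta(t)]+\sum_{j<-\Delta(t)}N_X[j].
\end{equation}
After computing the prefix sums of $N_X$ and~$N_Z$ in $O(n)$ time, each value of~$f$ takes constant time.
\end{proof}

\subsection{Paths that stay in the piece}

\begin{proposition}
\label{prop:stay}
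The vector $\sum_{s,t\in X}\varphi_{st}$ can be computed in $O(n+m)$ time.
\end{proposition}
\begin{proof}
Root the tree $G[Y]$ at~$a$, and compute bottom-up for each of its edges~$e$ the number~$n_e$ of vertices of~$X$ below~$e$.
By Observation~\ref{obs:gates}(i), the vector has the entry $2n_e(|X|-n_e)$ at such an edge and is zero elsewhere.
\end{proof}

\subsection{Summary of the algorithm}

Algorithm~\ref{alg:main} puts the steps together.
It yields the theorem of Bentert et al.\ with an improved space bound.
Writing $k+1$ instead of~$k$ only serves to include forests.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Betweenness centrality of a connected graph $G=(V,E)$.}
\label{alg:main}
partition $V$ into pieces by Lemma~\ref{lem:partition} and set $B\gets0$\;
\ForEach{\upshape piece $X$ with gates $a,b$}{
  compute $f$ by \eqref{eq:f}, and $g$ from $f$\;
  add $\sum_{v}f(v)\,\varphi_{av}$ and $\sum_{v}g(v)\,\varphi_{bv}$ to $B$, using Lemma~\ref{lem:brandes}\;
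  add $2n_e(|X|-n_e)$ to $B(e)$ for each edge $e$ of the tree $G[X\cup\{a,b\}]$\;
}
\Return{\upshape $\frac12\sum_{e\ni v}B(e)-(n-1)$ for each $v\in V$}\;
\end{algorithm}

\begin{theorem}
\label{thm:main}
On graphs with $n$~vertices, $m$~edges, and feedback edge number~$k$, \textsc{Betweenness Centrality} is solvable in $O((k+1)n)$ time and $O(n+m)=O(n+k)$ space.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:leave} and~\ref{prop:stay}, the iteration of Algorithm~\ref{alg:main} for a piece~$X$ adds $\sum_{s\in X,\,t\in V}\varphi_{st}$ to~$B$.
The pieces partition~$V$, so $B$ ends up as the edge betweenness, and the output is correct by Observation~\ref{obs:edges}.

The first line, the last line, and each iteration take $O(n+m)=O(n+k)$ time.
The number~$\ell$ of pieces is at most $8k+1$ and also at most~$n$.
Hence $\ell\cdot(n+k)\le(8k+1)n+nk$, which gives the time bound.
Between iterations we keep only $G$, the partition, and~$B$, and all iterations reuse the same $O(n+m)$ working space.

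For a disconnected graph, we run the algorithm on each component.
Each has feedback edge number at most~$k$, so the running times add up to $O((k+1)n)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The $O(kn)$ bound of Bentert et al.~\cite{BDKNN20} comes down to identity~\eqref{eq:two}: all shortest paths leaving a piece together load the edges exactly as two weighted rounds of Brandes' algorithm do.
At most $16k+2$ such rounds suffice for a connected graph, and they need only linear space.
The argument relies on a piece having at most two gates, since this lets a single number~$\Delta$ per vertex decide which gate is used.
It would be interesting to know whether a similarly short argument works for smaller parameters, such as the feedback vertex number, where one would have to handle more gates.

\begin{thebibliography}{99}

\bibitem{BGPL12}
M.~Baglioni, F.~Geraci, M.~Pellegrini, and E.~Lastres.
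Fast exact computation of betweenness centrality in social networks.
In \emph{Proc.\ ASONAM}, 2012.

\bibitem{BDKNN20}
M.~Bentert, A.~Dittmann, L.~Kellerhals, A.~Nichterlein, and R.~Niedermeier.
An adaptive version of Brandes' algorithm for betweenness centrality.
\emph{Journal of Graph Algorithms and Applications}, 24(3):483--522, 2020. arXiv:1802.06701.

\bibitem{Bra01}
U.~Brandes.
A faster algorithm for betweenness centrality.
\emph{Journal of Mathematical Sociology}, 25(2):163--177, 2001.

\bibitem{Bra08}
U.~Brandes.
On variants of shortest-path betweenness centrality and their generic computation.
\emph{Social Networks}, 30(2):136--145, 2008.

\bibitem{CK09}
S.~Cabello and C.~Knauer.
Algorithms for graphs of bounded treewidth via orthogonal range searching.
\emph{Computational Geometry}, 42(9):815--824, 2009.

\bibitem{CFH25}
D.~Chakraborty, F.~Foucaud, and A.~Hakanen.
Distance-based (and path-based) covering problems for graphs of given cyclomatic number.
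arXiv:2509.00383, 2025.

\bibitem{EIBT15}
D.~Erd\H{o}s, V.~Ishakian, A.~Bestavros, and E.~Terzi.
A divide-and-conquer algorithm for betweenness centrality.
In \emph{Proc.\ SDM}, 2015. arXiv:1406.4173.

\bibitem{FLMS12}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal{F}$-deletion: Approximation, kernelization and optimal FPT algorithms.
In \emph{Proc.\ FOCS}, 2012.

\bibitem{Fre77}
L.~C. Freeman.
A set of measures of centrality based on betweenness.
\emph{Sociometry}, 40(1):35--41, 1977.

\bibitem{LYZ22}
C.~Lu, Q.~Ye, and C.~Zhu.
Algorithmic aspect on the minimum (weighted) doubly resolving set problem of graphs.
\emph{Journal of Combinatorial Optimization}, 44:2029--2039, 2022.

\bibitem{PEZDB15}
R.~Puzis, Y.~Elovici, P.~Zilberman, S.~Dolev, and U.~Brandes.
Topology manipulations for speeding betweenness centrality computation.
\emph{Journal of Complex Networks}, 3(1):84--112, 2015.

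\bibitem{SKSC17}
A.~E. Sar{\i}y\"uce, K.~Kaya, E.~Saule, and \"U.~V. \c{C}ataly\"urek.
Graph manipulations for fast centrality computation.
\emph{ACM Transactions on Knowledge Discovery from Data}, 11(3), 2017.

\bibitem{Tso24}
C.~E. Tsourakakis.
A note on computing betweenness centrality from the 2-core.
arXiv:2408.01157, 2024.

\bibitem{VCB16}
F.~Vella, G.~Carbone, and M.~Bernaschi.
Algorithms and heuristics for scalable betweenness centrality computation on multi-GPU systems.
arXiv:1602.00963, 2016.

\end{thebibliography}

\end{document}
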